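\documentclass[12pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{titlesec}
\usepackage{hyperref}
\titleformat{\section}{\normalsize\scshape\centering}{\thesection}{1em}{}
\titleformat{\subsection}{\normalsize\scshape\centering}{\thesubsection}{1em}{}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{question}[definition]{Question}
\allowdisplaybreaks

\begin{document}
\title{\textbf{\normalsize A TREE-LIKE FUNCTIONAL EQUATION FOR THE IMAGES OF THE ITERATED STACK-SORTING MAP}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the image of every iterate of West's stack-sorting map $s$. We first split a permutation recursively at its largest letter, a decomposition that resembles Nabergall's decomposition of a chord diagram into a tree. This attaches to each permutation an integer, computable in linear time, which vanishes exactly on the image of $s^t$. A description of this image was previously known for $t=1$ and for permutations of length at most $2t+4$. The decomposition gives a tree-like functional equation, with a single catalytic variable, that counts $s^t(S_n)$ for all $t$ and $n$. From it we deduce that $(|s^t(S_n)|/n!)^{1/n}$ has a limit $1/\rho_t$ and that $\rho_t=\log t+\log\log t+o(1)$. We finish by solving the asymptotic problem left open by Bousquet-M\'elou for a single pass: $|s(S_n)|\sim n!\,\rho_1^{-n-1}$, and this sequence is not P-recursive.
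\end{abstract}

\section{Introduction}

The stack-sorting map $s$ acts on words whose letters are distinct positive integers, and in particular on the set $S_n$ of permutations of $\{1,\ldots,n\}$. It fixes the empty word and satisfies
\begin{align}
\label{s_eq}
s(\alpha n\beta)=s(\alpha)s(\beta)n
\end{align}
whenever $n$ is the largest letter. West \cite{West} introduced it as a deterministic version of a procedure of Knuth \cite{Knuth}. Much of the literature concerns preimages. The permutations that reach the identity in one, two, and three passes were counted by Knuth \cite{Knuth}, Zeilberger \cite{Zeilberger}, and Defant \cite{DefantThree}, respectively, and Zhang \cite{Zhang} recently showed that the average number of passes is asymptotic to a constant times $n$.

Here we are concerned with images. A permutation is {\em $t$-sorted} if it lies in $s^t(S_n)$, and {\em sorted} if it lies in $s(S_n)$. In 2000, Bousquet-M\'elou \cite{BM} gave an algorithm for recognizing sorted permutations and a functional equation for counting them, leaving their asymptotic number undetermined. Defant \cite{DefantTroupes} later proved that $(|s(S_n)|/n!)^{1/n}$ converges to a limit between $0.68631$ and $0.75260$. Much less is known for $t\geqslant 2$. Defant found the maximum number of descents of a $t$-sorted permutation \cite{DefantDescents}, and he described and counted $s^t(S_n)$ for $n\leqslant 2t+3$, where the answer involves the Bell numbers \cite{DefantBell}. Yi \cite{Yi} recently treated $n=2t+4$. To our knowledge, there has been no description or enumeration of $s^t(S_n)$ valid for all $n$ for any $t\geqslant 2$, and no asymptotic formula even for $t=1$.

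We solve both problems with a decomposition that has an analogue in the theory of chord diagrams. Building on work of Marie and Yeats \cite{MY} on Dyson-Schwinger equations, Nabergall \cite{Nabergall} showed how to treat a connected chord diagram as a tree. One deletes a terminal chord, splits what remains along its source-sink groups into traced subdiagrams, and carries a single integer with each piece. The result is a {\em tree-like equation}, in which a generating function is recovered by applying a linear operator to a function of itself. He also studied a map $\psi$ that takes $k$-terminal diagrams to $(k-1)$-terminal diagrams, so that a local count governs the iteration of $\psi$. Our constructions resemble both parts of this work, although no theorem of \cite{Nabergall} is needed in the proofs.

In Section~\ref{diagram_sec} we associate a chord diagram with each word and use its decomposition to define the {\em demand} $\nu_t$. In terms of words, the empty word has demand $0$ and
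\begin{align}
\label{nu_eq}
\nu_t(\alpha n\beta)=\begin{cases}
\max\{\nu_t(\alpha)-1,\,0\} &\textrm{if $\beta$ is empty},\\
\max\{\nu_t(\alpha),\,t\}+\nu_t(\beta) &\textrm{otherwise},
\end{cases}
\end{align}
where $n$ is again the largest letter. Section~\ref{image_sec} contains our main result, Theorem~\ref{image_thm}: a permutation $\sigma$ is $t$-sorted if and only if $\nu_t(\sigma)=0$. The role of $\psi$ is played by a right inverse of $s$ that turns $\nu_{t+1}$ into $\nu_t$ for all $t$ at once. In Section~\ref{equation_sec} we convert the decomposition into a tree-like equation. It computes $|s^t(S_n)|$ in polynomial time and can be solved explicitly for $n\leqslant 3t+3$, a range containing those of Defant and Yi.

The last two sections deal with asymptotics. In Section~\ref{growth_sec} we prove that $(|s^t(S_n)|/n!)^{1/n}$ has a positive limit $1/\rho_t$ for every $t$, and that $\rho_t=\log t+\log\log t+o(1)$. In Section~\ref{sorted_sec} we prove that
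\begin{align*}
|s(S_n)|\sim \frac{n!}{\rho_1^{\,n+1}},
\end{align*}
identify $\rho_1$ as the first zero of the solution of an explicit integral equation, and show that $|s(S_n)|$ satisfies no linear recurrence with polynomial coefficients. We do not obtain a closed form for $\rho_t$, and for $t\geqslant 2$ we do not determine the subexponential factor.

\section{Stack diagrams and their features}
\label{diagram_sec}

A {\em word} is a finite sequence of distinct positive integers. All of our constructions depend only on the relative order of the letters, and whenever we write a word as $\alpha n\beta$, the letter $n$ is its largest. We put $z^+=\max\{z,0\}$.

The word $s(\sigma)$ can be computed with a stack. Append a letter $\infty$ to $\sigma$ and read from left to right. Each letter, when read, {\em pops} all smaller letters from the stack to the output, from the top down, and is then pushed onto the stack. We record this process in a chord diagram, using the terminology of \cite{Nabergall}.

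\begin{definition}[Chord diagram, right neighbor, terminal chord]
A {\em chord diagram} is a perfect matching of $\{1,\ldots,2m\}$. A chord $(i,j)$ with $i<j$ has {\em source} $i$ and {\em sink} $j$. The chord $(i',j')$ is a {\em right neighbor} of $(i,j)$ if $i<i'<j<j'$. A chord is {\em terminal} if it has no right neighbor, and a diagram is {\em 1-terminal} if it has exactly one terminal chord.
\end{definition}

\begin{definition}[Source-sink group, traced subdiagram]
In a 1-terminal diagram, the {\em source-sink group} of a chord $c$ consists of its source and the maximal run of sinks of other chords immediately after it. The {\em traced subdiagram} of $c$ is the smallest set of chords that contains $c$ and contains, along with any chord, all chords having a sink in its source-sink group.
\end{definition}

\begin{definition}[Stack diagram]
Run the stack on $\sigma\infty$. Write down a source whenever a letter is read and a sink whenever a letter is popped, and end with a sink for $\infty$. Joining the source and sink of each letter gives the {\em stack diagram} $C(\sigma)$.
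\end{definition}

For example, $C(2143)=\{(1,5),(2,4),(3,9),(6,8),(7,10)\}$. The sources of $C(\sigma)$ spell $\sigma\infty$ and its sinks spell $s(\sigma)\infty$. The source-sink group of a letter lists the letters that it pops. The smallest letter pops nothing and is popped by the very next letter, so deleting the smallest letter commutes with $s$.

\begin{lemma}
\label{decomp_lem}
The diagram $C(\sigma)$ is 1-terminal, with terminal chord $\infty$. Write $\sigma=\alpha_1a_1\cdots\alpha_ka_k$, where $a_1>\cdots>a_k$ are the right-to-left maxima. Then $a_1,\ldots,a_k$ are the chords crossing $\infty$, and the traced subdiagram of $a_i$ is a copy of $C(\alpha_i)$.
\end{lemma}
\begin{proof}
A letter $b$ of $\sigma$ is popped by the nearest larger letter $a$ to its right. The letters between them leave the stack before $b$ does, so $a$ is the only right neighbor of $b$. This gives the first claim, and $a=\infty$ exactly when $b$ is a right-to-left maximum. While $\alpha_ia_i$ is read, the letters $a_1,\ldots,a_{i-1}$ stay at the bottom of the stack, and $a_i$ exceeds every letter of $\alpha_i$. Thus $a_i$ acts on $\alpha_i$ as $\infty$ would.
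\end{proof}

On the level of words this splitting is classical. What matters is the integer that we carry through it.

\begin{definition}[Demand]
Let $t\geqslant 0$. A single chord has {\em demand} $\nu_t=0$. If deleting the terminal chord of a stack diagram $C$ leaves the traced subdiagrams $C_1,\ldots,C_k$ of Lemma~\ref{decomp_lem}, with $k\geqslant1$, then
\begin{align*}
\nu_t(C)=\sum_{i=1}^{k-1}\max\{\nu_t(C_i),t\}+(\nu_t(C_k)-1)^+.
\end{align*}
We write $\nu_t(\sigma)$ for $\nu_t(C(\sigma))$.
\end{definition}

Separating $C_1$ from the other pieces gives the recursion (\ref{nu_eq}). For instance, increasing words have demand $0$, while $\nu_t(21)=\nu_t(2143)=t$ and $\nu_t(321)=2t$. Note also that $\nu_0$ vanishes identically. The demand of the traced subdiagram of a letter is determined by those of the letters it pops, so one pass through the stack computes $\nu_t(\sigma)$ in $O(|\sigma|)$ arithmetic operations. We record one more property for later use.

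\begin{lemma}
\label{length_lem}
If $t\geqslant1$ and $\nu_t(\sigma)=k\geqslant1$, then $|\sigma|\geqslant\lceil k/t\rceil(t+1)-k+1$.
\end{lemma}
\begin{proof}
By induction using (\ref{nu_eq}), the demand of any nonempty word $\sigma$ can be written as $it-j$ with integers $i,j\geqslant0$ and $i+j<|\sigma|$. If $it-j=k$, then $i\geqslant\lceil k/t\rceil$ and $i+j=i(t+1)-k$.
\end{proof}

\section{The image of $s^t$}
\label{image_sec}

We can now state our main result. Its two directions occupy the next two subsections.

\begin{theorem}
\label{image_thm}
For all $t,n\geqslant0$, we have $s^t(S_n)=\{\sigma\in S_n\mid\nu_t(\sigma)=0\}$.
\end{theorem}

In particular, $t$-sorted permutations can be recognized in linear time. The theorem also explains the name of $\nu_t$. Appending a new largest letter lowers a positive demand by one, so $\nu_t(\sigma)$ is the least number of times this must be done to make $\sigma$ a $t$-sorted permutation.

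\subsection{One pass through the stack}

We first show that a pass through the stack raises the index $t$ at no cost in demand. In view of (\ref{s_eq}), this requires a bound on the demand of a concatenation.

\begin{lemma}
\label{concat_lem}
Let $t\geqslant0$ and let $\alpha\beta$ be a word in which $\alpha$ is empty or ends with its own largest letter. Then
\begin{align*}
\nu_{t+1}(\alpha\beta)\leqslant\max\{\nu_{t+1}(\alpha),t\}+1+\nu_{t+1}(\beta).
\end{align*}
\end{lemma}
\begin{proof}
Write $\nu=\nu_{t+1}$ and $M=\max\{\nu(\alpha),t\}+1$. We use induction on $|\beta|$. The claim is trivial if $\alpha$ or $\beta$ is empty, so assume that neither is, and write $\alpha=\alpha'a$.

If $a$ is the largest letter of $\alpha\beta$, then $\nu(\alpha\beta)=\max\{\nu(\alpha'),t+1\}+\nu(\beta)$. This is at most $M+\nu(\beta)$ because $\nu(\alpha')\leqslant\nu(\alpha)+1$.

Otherwise $\beta=\beta_1n\beta_2$ with $n$ the largest letter of $\alpha\beta$. Let $\Phi(z)=(z-1)^+$ if $\beta_2$ is empty, and $\Phi(z)=\max\{z,t+1\}+\nu(\beta_2)$ if not. In both cases $\Phi$ is nondecreasing and $\Phi(z+M)\leqslant\Phi(z)+M$. By (\ref{nu_eq}) and induction,
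\begin{align*}
\nu(\alpha\beta)=\Phi(\nu(\alpha\beta_1))\leqslant\Phi(\nu(\beta_1)+M)\leqslant\Phi(\nu(\beta_1))+M=\nu(\beta)+M. &\qedhere
\end{align*}
\end{proof}

\begin{proposition}
\label{forward_prop}
For every word $\pi$ and every $t\geqslant0$, we have $\nu_{t+1}(s(\pi))\leqslant\nu_t(\pi)$.
\end{proposition}
\begin{proof}
We use induction on $|\pi|$, the empty word being trivial. If $\pi=\alpha n\beta$, then
\begin{align*}
\nu_{t+1}(s(\pi))=\big(\nu_{t+1}(s(\alpha)s(\beta))-1\big)^+.
\end{align*}
When $\beta$ is empty, this is at most $(\nu_t(\alpha)-1)^+=\nu_t(\pi)$. Suppose that $\beta$ is nonempty. The word $s(\alpha)$ is empty or ends with its largest letter, so Lemma~\ref{concat_lem} and induction give
\begin{align*}
\nu_{t+1}(s(\pi))\leqslant\max\{\nu_{t+1}(s(\alpha)),t\}+\nu_{t+1}(s(\beta))\leqslant\max\{\nu_t(\alpha),t\}+\nu_t(\beta)=\nu_t(\pi). &\qedhere
\end{align*}
\end{proof}

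\subsection{The map $\varphi$}

For the converse we must choose, among the possibly many preimages of a $t$-sorted permutation, one that is $(t-1)$-sorted. To make the induction work, we define our choice on all words and allow its value to be a list.

\begin{definition}[The map $\varphi$]
Each word $\sigma$ is assigned a list $\varphi(\sigma)$ of nonempty words. The empty word is assigned the empty list. If $\sigma=\alpha n\beta$ and $\varphi(\alpha)=(\pi_1,\ldots,\pi_m)$, set
\begin{align*}
\Lambda=\begin{cases}
(n) &\textrm{if } m=0,\\
(\pi_1n) &\textrm{if } m=1,\\
(\pi_1,\ldots,\pi_{m-2},\,\pi_{m-1}n\pi_m) &\textrm{if } m\geqslant2.
\end{cases}
\end{align*}
Then $\varphi(\sigma)$ is the list $\Lambda$ followed by the list $\varphi(\beta)$.
\end{definition}

For sorted $\sigma$, this is a variant of the canonical preimage of Bousquet-M\'elou \cite{BM}. In her decreasing binary trees an only child lies to the right of its parent, whereas we place it to the left. The next identity is the reason for this choice.

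\begin{proposition}
\label{backward_prop}
If $\sigma$ is nonempty and $\varphi(\sigma)=(\tau_1,\ldots,\tau_k)$, then $s(\tau_1)\cdots s(\tau_k)=\sigma$ and, for every $t\geqslant0$,
\begin{align}
\label{phi_eq}
\nu_{t+1}(\sigma)=\sum_{i=1}^{k-1}\big(\max\{\nu_t(\tau_i),t\}+1\big)+\nu_t(\tau_k).
\end{align}
\end{proposition}
\begin{proof}
We use induction on $|\sigma|$ and keep the notation of the definition. By (\ref{s_eq}), applying $s$ to the words of $\Lambda$ and concatenating gives $s(\pi_1)\cdots s(\pi_m)n=\alpha n$. This proves the first claim.

For any nonempty list of words, let $e$ denote the right side of (\ref{phi_eq}), and let $e^*$ denote the sum of $\max\{\nu_t(\tau),t\}+1$ over all of its words $\tau$. Then $e(\varphi(\sigma))$ equals $e(\Lambda)$ if $\beta$ is empty, and equals $e^*(\Lambda)+e(\varphi(\beta))=e^*(\Lambda)+\nu_{t+1}(\beta)$ otherwise. By (\ref{nu_eq}), it therefore suffices to prove
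\begin{align}
\label{two_eq}
e(\Lambda)=(\nu_{t+1}(\alpha)-1)^+\quad\textrm{and}\quad e^*(\Lambda)=\max\{\nu_{t+1}(\alpha),t+1\}.
\end{align}
Let $\tau$ be the last word of $\Lambda$. If $m\leqslant1$, then $\tau$ is the only word, and $\nu_t(\tau)=(\nu_{t+1}(\alpha)-1)^+$. Indeed, both sides vanish for $m=0$, while for $m=1$ induction gives $\nu_t(\pi_1)=\nu_{t+1}(\alpha)$. Both parts of (\ref{two_eq}) follow.

If $m\geqslant2$, then $\nu_t(\tau)=\max\{\nu_t(\pi_{m-1}),t\}+\nu_t(\pi_m)\geqslant t$. Hence
\begin{align*}
e(\Lambda)=e(\varphi(\alpha))-1=\nu_{t+1}(\alpha)-1,\qquad e(\Lambda)\geqslant t,\qquad e^*(\Lambda)=e(\Lambda)+1,
\end{align*}
and (\ref{two_eq}) follows again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{image_thm}]
We may assume that $n\geqslant1$, and we use induction on $t$. For $t=0$ both sets are $S_n$. If $\sigma=s(\pi)$ with $\pi\in s^t(S_n)$, then $\nu_{t+1}(\sigma)\leqslant\nu_t(\pi)=0$ by Proposition~\ref{forward_prop}. Conversely, if $\nu_{t+1}(\sigma)=0$, then (\ref{phi_eq}) forces $k=1$ and $\nu_t(\tau_1)=0$. Thus $\tau_1\in s^t(S_n)$ and $\sigma=s(\tau_1)$.
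\end{proof}

Identifying a list of length one with its only word, we see that no search among preimages is ever needed.

\begin{corollary}
A nonempty permutation $\sigma$ is $t$-sorted if and only if $\varphi$ can be applied to it $t$ times in succession, giving a single word each time. In this case $s^t(\varphi^t(\sigma))=\sigma$.
\end{corollary}

For example, $\varphi$ sends $214356$ to $241536$, this to $245163$, and this to $(24561,3)$. So $214356$ is 2-sorted but not 3-sorted.

\section{From decomposition to functional equation}
\label{equation_sec}

From now on $t\geqslant1$. Define
\begin{align*}
F(x,y)=\sum_{n\geqslant0}\sum_{\sigma\in S_n}y^{\nu_t(\sigma)}\frac{x^n}{n!}=\sum_{k\geqslant0}F_k(x)y^k.
\end{align*}
Let $I$ denote integration in $x$ from $0$, and let $D$ be the linear operator with $Dy^k=y^{(k-1)^+}$.

\begin{theorem}
\label{equation_thm}
The series $F$ is the unique solution in $\mathbb{Q}[y][[x]]$ of the tree-like equation
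\begin{align}
\label{tree_eq}
F=1+I\big(DF+(F-1)\,y^tD^tF\big),
\end{align}
and $F(x,0)=\sum_{n\geqslant0}|s^t(S_n)|\,x^n/n!$.
\end{theorem}
\begin{proof}
Let $P_n(y)=\sum_{\sigma\in S_n}y^{\nu_t(\sigma)}$, and note that $y^tD^ty^k=y^{\max\{k,t\}}$. Split a permutation in $S_{n+1}$ at its largest letter. There are $\binom nj$ choices for a set of $j$ letters to its right, so (\ref{nu_eq}) gives
\begin{align}
\label{rec_eq}
P_0=1,\qquad P_{n+1}=DP_n+\sum_{j=1}^n\binom nj P_j\cdot y^tD^tP_{n-j}.
\end{align}
This recurrence is (\ref{tree_eq}) read coefficient by coefficient, which also proves uniqueness. The last claim is Theorem~\ref{image_thm}.
\end{proof}

Since $\deg P_n\leqslant tn$ and $|s^t(S_n)|=1$ for $t\geqslant n$, the recurrence (\ref{rec_eq}) computes $|s^t(S_n)|$ in time polynomial in $n$, uniformly in $t$.

Equation (\ref{tree_eq}) combines the two kinds of operators in \cite{Nabergall}. The integral $I$ is the basic 1-cocycle of the binomial coalgebra. If we pass to $G=F/(1-y)$, then $D$ becomes the lowering operator $\frac{\delta}{\delta y}G=(G-G(x,0))/y$, from which the divided power 1-cocycles are built. For $t=1$ the equation then reads $\partial_xG=(1-y)(1+yG)\frac{\delta}{\delta y}G$, which is the equation of Bousquet-M\'elou \cite{BM}.

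We will need (\ref{tree_eq}) expanded in $y$. Put $f=F_0$ and $B=F_0+\cdots+F_t$, so that $y^tD^tF=By^t+\sum_{k>t}F_ky^k$. Extracting coefficients gives
\begin{align}
\label{low_eq} f^{(k)}&=F_0+\cdots+F_k\qquad(0\leqslant k\leqslant t),\\
\label{mid_eq} B'&=fB+F_{t+1},\\
\label{high_eq} F_{t+j}'&=(f-1)F_{t+j}+F_{t+j+1}+BF_j+\sum_{i=1}^{j-1}F_{t+i}F_{j-i}\qquad(j\geqslant1).
\end{align}
In particular, $B=f^{(t)}=\sum_{m\geqslant0}|s^t(S_{m+t})|\,x^m/m!$.

\subsection{Highly sorted permutations}

When $n$ is not much larger than $t$, these equations can be solved outright. Let $E=\exp(e^x-1)=\sum_mb_mx^m/m!$ be the generating function of the Bell numbers, and set
\begin{align*}
V_0=I^t(E-e^x),\qquad V_j=I^{t-j}(1-I)(E-e^x)\quad(1\leqslant j\leqslant t).
\end{align*}
For $a\in\{0,1\}$ and a series $h$, let $J_ah$ be the solution $u$ of $u'=(e^x-a)u+h$ with $u(0)=0$. Each $J_a$ raises the order of vanishing at $x=0$ by one.

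\begin{theorem}
\label{bell_thm}
We have
\begin{align*}
\sum_{m\geqslant0}|s^t(S_{m+t})|\frac{x^m}{m!}\equiv E+J_0\sum_{j=0}^tJ_1^{\,j}(EV_j)\pmod{x^{2t+4}}.
\end{align*}
\end{theorem}
\begin{proof}
Let $1\leqslant j\leqslant t$. By Lemma~\ref{length_lem}, the series $F_j$, $F_{t+j}$, and $F_{2t+1}$ have orders at least $t+2-j$, $t+3-j$, and $t+3$, respectively. By (\ref{low_eq}),
\begin{align*}
f-e^x=I^t(B-e^x)\quad\textrm{and}\quad F_j=I^{t-j}(1-I)(B-e^x).
\end{align*}
As $B-e^x$ has order at least $2$, the order of $f-e^x$ is at least $t+2$. Since $E'=e^xE$, equation (\ref{mid_eq}) says that
\begin{align}
\label{diff_eq}
B-E=J_0\big((f-e^x)B+F_{t+1}\big).
\end{align}
So $B-E$ has order at least $t+3$. It follows that $F_j\equiv V_j$ modulo $x^{2t+3-j}$ and that $(f-e^x)B\equiv EV_0$ modulo $x^{2t+3}$.

The products $(f-e^x)F_{t+j}$, $(B-E)F_j$, and $F_{t+i}F_{j-i}$ all have order at least $2t+5-j$. Hence (\ref{high_eq}) gives
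\begin{align*}
F_{t+j}\equiv J_1(F_{t+j+1}+EV_j)\pmod{x^{2t+4-j}}.
\end{align*}
Descending from $j=t$ to $j=1$, we get $F_{t+1}\equiv\sum_{j=1}^tJ_1^{\,j}(EV_j)$ modulo $x^{2t+3}$. Substitute this into (\ref{diff_eq}).
\end{proof}

The first two cases below are the counts of Defant \cite{DefantBell} and the third is the case treated by Yi \cite{Yi}. The fourth is the first new one.

\begin{corollary}
For $t\geqslant1$,
\begin{align*}
|s^t(S_{m+t})|-b_m=\begin{cases}
0 &\textrm{if } m\leqslant t+2,\\
t+1 &\textrm{if } m=t+3,\\
(t^2+15t+16)/2 &\textrm{if } m=t+4,\\
(2t^3+27t^2+163t+162)/3 &\textrm{if } m=t+5\textrm{ and } t\geqslant2.
\end{cases}
\end{align*}
\end{corollary}
\begin{proof}
Write $(c_0,c_1,c_2)_d$ for a series $\sum_{i\geqslant0}c_ix^{d+i}/(d+i)!$. Then $E-e^x=(1,4,14)_2$ and $(1-I)(E-e^x)=(1,3,10)_2$, and
\begin{align*}
E\cdot(c_0,c_1,c_2)_d&=\big(c_0,\ c_1+(d+1)c_0,\ c_2+(d+2)c_1+(d+2)(d+1)c_0\big)_d,\\
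J_1(c_0,c_1,c_2)_d&=\big(c_0,\ c_1,\ c_2+(d+2)c_0\big)_{d+1},\\
J_0(c_0,c_1,c_2)_d&=\big(c_0,\ c_1+c_0,\ c_2+c_1+(d+3)c_0\big)_{d+1}.
\end{align*}
With $d=t+2-j$, the series $J_1^{\,j}(EV_j)$ is therefore
\begin{align*}
\Big(1,\ d+4,\ d^2+6d+18+\sum_{i=d}^{t+1}(i+2)\Big)_{t+2},
\end{align*}
with an extra term $(0,1,t+8)_{t+2}$ when $j=0$. Sum over $2\leqslant d\leqslant t+2$ and apply $J_0$.
\end{proof}

For example, the numbers $|s^2(S_n)|$ for $n=1,\ldots,9$ are $1,1,1,2,5,15,55,228,1081$.

\section{Growth rates from the functional equation}
\label{growth_sec}

We next fix $t$ and let $n$ grow. Write $p_n=|s^t(S_n)|/n!$, so that $f=\sum_np_nx^n$. Deleting the letter $1$ from a $t$-sorted permutation leaves a $t$-sorted word, and therefore
\begin{align}
\label{mono_eq}
0<p_{n+1}\leqslant p_n\leqslant1.
\end{align}For $t=1$, the first part of the following theorem is due to Defant \cite{DefantTroupes}.

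\begin{theorem}
\label{growth_thm}
For each $t\geqslant1$ there is a constant $1\leqslant\rho_t<\infty$ such that
\begin{align*}
\lim_{n\to\infty}\left(\frac{|s^t(S_n)|}{n!}\right)^{1/n}=\frac1{\rho_t}.
\end{align*}
Furthermore, $\rho_t=\log t+\log\log t+o(1)$ as $t\to\infty$.
\end{theorem}

Here and in the next section we use Pringsheim's theorem \cite[Theorem IV.6]{FS}: a power series with nonnegative coefficients and radius of convergence $0<r<\infty$ is singular at $r$.

\begin{proof}
We begin with the existence of the limit. Extract the coefficient of $x^{i+j}$ in (\ref{mid_eq}) and keep one term on the right. This gives $p_{i+j+t+1}\,(i+j+t+1)!/(i+j)!\geqslant p_{i+t}\,p_j$, so
\begin{align*}
p_{N+M-1}\geqslant\frac{p_{N-1}\,p_{M-1}}{(N+M)^{t+1}}\qquad(N,M>t).
\end{align*}
Fix $N>t$ and let $w_k=p_{kN-1}/(5kN)^{t+1}$. For $k\geqslant2$, take $a=\lfloor k/2\rfloor$ and $b=\lceil k/2\rceil$. Then $w_k\geqslant(5ab/k^2)^{t+1}w_aw_b\geqslant w_aw_b$, and so $w_k\geqslant w_1^k$. Together with (\ref{mono_eq}), this shows that $\liminf p_n^{1/n}\geqslant w_1^{1/N}>0$. Taking the upper limit over $N$ gives $\liminf p_n^{1/n}\geqslant\limsup p_n^{1/n}$. Thus the limit exists, and its reciprocal $\rho_t$ is the radius of convergence of $f$ and of $B$.

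Now fix $0<\eta<1$ and let $t$ be large in terms of $\eta$. We first bound $\rho_t$ from above. On $[0,\rho_t)$ we have $(\log B)'\geqslant f\geqslant e^x$ by (\ref{mid_eq}), so $\log B(x)\geqslant e^x-1$. Since $B=f^{(t)}$, Taylor's formula gives $f(x+\delta)\geqslant B(x)\delta^t/t!$. Hence, whenever $x\geqslant0$, $\delta>0$, and $x+2\delta<\rho_t$,
\begin{align}
\label{step_eq}
\log B(x+2\delta)\geqslant\delta f(x+\delta)\geqslant B(x)(\delta/t)^{t+1}.
\end{align}
Let $X=\log((1+\eta)t\log t)$ and suppose that $\rho_t>X+4\eta$. Put
\begin{align*}
h_k=\log B\big(X+4\eta(1-2^{-k})\big),\qquad\lambda_k=(t+1)\log(2^kt/\eta).
\end{align*}
By (\ref{step_eq}) with $\delta=2^{-k}\eta$, we have $h_{k+1}\geqslant\exp(h_k-\lambda_k)$. For large $t$ we have $h_0\geqslant e^X-1\geqslant(1+\eta/2)\lambda_0$. Moreover, $h_k\geqslant(1+\eta/2)\lambda_k$ implies that
\begin{align*}
h_{k+1}\geqslant e^{\eta\lambda_k/2}\geqslant4\lambda_k\geqslant(1+\eta/2)\lambda_{k+1}.
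\end{align*}
So $h_k\to\infty$, which is impossible because $B(X+4\eta)$ is finite. Thus $\rho_t\leqslant X+4\eta$.

For the lower bound, set $y=(\log t)/t$ and $H(x)=F(x,y)-e^x$, the contribution of the permutations that are not increasing. Let $\sigma=\alpha n\beta$ be one of them. If $\beta$ is empty, then $\alpha$ is not increasing and $\nu_t(\sigma)\geqslant\nu_t(\alpha)-1$. If $\beta$ is nonempty, we use $\nu_t(\sigma)\geqslant t+\nu_t(\beta)$ when $\alpha$ is increasing or empty, and $\nu_t(\sigma)\geqslant\nu_t(\alpha)+\nu_t(\beta)$ otherwise. As $0<y<1$, it follows that $H$ is bounded coefficientwise by the solution of
\begin{align*}
Z'=Z/y+(y^te^x+Z)(e^x+Z),\qquad Z(0)=0.
\end{align*}
Let $Y=\log((1-\eta)t\log t)$. On $[0,Y]$, as long as $Z\leqslant1$, we have $Z'\leqslant(1/y+e^x+1)Z+2y^te^{2x}$, and therefore
\begin{align*}
Z\leqslant2Yy^t\exp\big(Y/y+e^Y+3Y\big)=\exp\big(-\eta t\log t+O(t\log\log t)\big)<1.
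\end{align*}
So $Z$ continues analytically along $[0,Y]$. By Pringsheim's theorem its Taylor series converges at $Y$, and hence so does $f$. Thus $\rho_t\geqslant Y$. As $\eta$ was arbitrary, the theorem follows.
\end{proof}

\section{An integral equation for sorted permutations}
\label{sorted_sec}

For one pass we can say much more. Throughout this section $t=1$ and $\rho=\rho_1$, and we put
\begin{align*}
v=If,\qquad g=e^{x-v}=\sum_{n\geqslant0}g_nx^n.
\end{align*}
Both functions are holomorphic in the disk $|x|<\rho$.

\begin{theorem}
\label{sorted_thm}
We have $|s(S_n)|\sim n!\,\rho^{-n-1}$. The constant $\rho$ is the first positive point at which $g$ tends to zero, and $g$ is the unique power series solution of
\begin{align}
\label{volterra_eq}
g(x)=1-\int_0^xg(u)\sum_{j\geqslant1}\frac{(x-u)^{j-1}\,(u-\log g(u))^j}{(j-1)!\,j!}\,du.
\end{align}
\end{theorem}

The proof needs three lemmas. The first linearizes the tree-like equation. This step goes back to Bousquet-M\'elou \cite{BM}, who expressed its outcome as a formal Laplace integral. We keep it in the form of iterated integrals, which converge.

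\begin{lemma}
\label{linear_lem}
There are holomorphic functions $K_0=g,K_1,K_2,\ldots$ on $|x|<\rho$, with $K_k(0)=0$ for $k\geqslant1$, such that for all $k\geqslant0$,
\begin{align}
\label{system_eq}
K_k'=K_{k+1}-\frac{gv^{k+1}}{(k+1)!}\qquad\textrm{and}\qquad K_k=K_k(0)-\sum_{j\geqslant1}I^j\left(\frac{gv^{k+j}}{(k+j)!}\right).
\end{align}
\end{lemma}
\begin{proof}
We first work in $\mathbb{Q}[[x,y]]$. Let $R=1/(1+y(F-1))$. Equation (\ref{tree_eq}) says that $\partial_xF=(DF)/R$. We also have $yDF=F-(1-y)f$ and $yFR=1-(1-y)R$. Hence
\begin{align*}
y\,\partial_xR=-y\big(F-(1-y)f\big)R=(1-y)(1+yf)R-1.
\end{align*}
It follows that $K=ge^{yv}R$ satisfies $y\,\partial_xK=K-ge^{yv}$ and $K(0,y)=1$. Setting $K_k=[y^k]K$ gives $K_0=g$ and the first identity. Integrating it repeatedly gives the second. Finally,
\begin{align*}
I^jh(x)=\int_0^x\frac{(x-u)^{j-1}}{(j-1)!}h(u)\,du,
\end{align*}
so the sum in (\ref{system_eq}) converges locally uniformly in the disk.
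\end{proof}

The case $k=0$ is (\ref{volterra_eq}), which determines the coefficients of $g$ one at a time. Since $v$ has nonnegative coefficients, we also obtain, for $0\leqslant r<\rho$ and $|\omega|=1$,
\begin{align}
\label{bound_eq}
|K_k(r\omega)-K_k(0)|\leqslant\int_0^r|g(u\omega)|\,\frac{v(u)^{k+1}}{(k+1)!}\,e^{(\rho-u)v(u)}\,du.
\end{align}

\subsection{The dominant singularity}

\begin{lemma}
\label{real_lem}
As $x\uparrow\rho$, each $K_k$ has a finite limit $K_k(\rho)$, and $g(x)\sim c(\rho-x)$ with $c=-K_1(\rho)>0$.
\end{lemma}
\begin{proof}
On $(0,\rho)$ we have $0<gv^m/m!\leqslant ge^v\leqslant e^\rho$ for all $m$. By (\ref{system_eq}), each $-K_k$ with $k\geqslant1$ is therefore positive, increasing, and at most $e^{2\rho}$ on this interval.

We claim that $v$ is unbounded on $[0,\rho)$. By (\ref{bound_eq}), the vector $(v,K_1,K_2,\ldots)$ is locally bounded in the disk as a map into $\ell^\infty$. Its coordinates are holomorphic, so it is holomorphic. It solves the system
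\begin{align*}
v'=1+v-e^{v-x}K_1,\qquad K_k'=K_{k+1}-\frac{e^{x-v}v^{k+1}}{(k+1)!}\quad(k\geqslant1),
\end{align*}
whose right side is holomorphic on $\mathbb{C}\times\ell^\infty$ and bounded on bounded sets. If $v$ were bounded on $[0,\rho)$, Picard iteration would extend the solution to a disk of fixed radius about every point of $[0,\rho)$. Then $v$ would be regular at $\rho$, contrary to Pringsheim's theorem.

Thus $v\to\infty$ as $x\uparrow\rho$. Consequently $g\to0$, $gv\to0$, and $g'=K_1-gv\to-c$.
\end{proof}

\begin{lemma}
\label{wiener_lem}
We have $\sum_nn|g_n|\rho^n<\infty$.
\end{lemma}
\begin{proof}
By Lemma~\ref{real_lem}, $v(r)=-\log(\rho-r)+O(1)$ on $[0,\rho)$. So $(\rho-r)v(r)$ is bounded and every power of $v$ is integrable there. Gr\"onwall's inequality applied to (\ref{bound_eq}) with $k=0$ shows that $g$ is bounded in the disk. By (\ref{bound_eq}) again, so are $K_1$ and $K_2$. Since $gv'=g-g'$, we have
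\begin{align*}
g'=K_1-gv\quad\textrm{and}\quad g''=K_2-\tfrac12gv^2-g'v-g+g'.
\end{align*}
Hence $g''=O(\log^2N)$ uniformly on the circle $|x|=\rho(1-1/N)$, for $N\geqslant2$. Parseval's identity gives $\sum_{2\leqslant n\leqslant N}n^4|g_n|^2\rho^{2n}=O(\log^4N)$. By the Cauchy-Schwarz inequality,
\begin{align*}
\sum_{N/2<n\leqslant N}n|g_n|\rho^n=O(N^{-1/2}\log^2N),
\end{align*}
and it remains to sum over $N=2,4,8,\ldots$.
\end{proof}

Let $\mathcal{W}$ be the algebra of power series $\sum_nh_nx^n$ with $\sum_n|h_n|\rho^n<\infty$. Wiener's lemma (see e.g. \cite[Chapter 18]{Rudin}) states that an element of $\mathcal{W}$ with no zero in $|x|\leqslant\rho$ is invertible in $\mathcal{W}$. We apply it as in the classical proof of the renewal theorem \cite{EFP}.

\begin{proof}[Proof of Theorem~\ref{sorted_thm}]
Only the asymptotic formula remains to be proved. By Lemma~\ref{wiener_lem}, both $g$ and $g'$ lie in $\mathcal{W}$. Let $\tilde g=g/(1-x/\rho)$. Since $g(\rho)=0$, its coefficients satisfy $\tilde g_n\rho^n=-\sum_{m>n}g_m\rho^m$, so $\tilde g\in\mathcal{W}$ as well. We have $\tilde g(\rho)=c\rho\neq0$, and $\tilde g$ has no zero in the open disk because $g$ is an exponential.

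Suppose that $g(\rho\omega)=0$ for some $\omega\neq1$ with $|\omega|=1$. As $g'$ is bounded, $|g(r\omega)|=O(\rho-r)=O(g(r))$. Hence
\begin{align*}
\log\frac{|g(r\omega)|}{g(r)}=\sum_{n\geqslant2}\frac{p_{n-1}}{n}\,r^n\,(1-\operatorname{Re}\omega^n)
\end{align*}
stays bounded as $r\uparrow\rho$. With $a_n=p_{n-1}\rho^n/n$, this means that $\sum_na_n(1-\operatorname{Re}\omega^n)<\infty$. By (\ref{mono_eq}) we have $a_{n+1}\leqslant\rho a_n$, so also
\begin{align*}
\sum_na_{n+1}\big(2-\operatorname{Re}(\omega^n+\omega^{n+1})\big)<\infty.
\end{align*}
The factor in parentheses is at least $2-|1+\omega|>0$. Thus $\sum_na_n<\infty$, contradicting the fact that $v$ is unbounded.

By Wiener's lemma, $(1-x/\rho)(f-1)=-g'/\tilde g$ lies in $\mathcal{W}$. For $n\geqslant1$, the $n$th partial sum of this series at $x=\rho$ is $p_n\rho^n$. Therefore $p_n\rho^n\to-g'(\rho)/\tilde g(\rho)=1/\rho$.
\end{proof}

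For illustration, $|s(S_8)|=1780$ and $(1780/8!)^{1/9}\approx0.707$, which is consistent with Defant's bounds on $1/\rho$.

\subsection{Leading logarithms}

Although $f$ behaves to first order like $1/(\rho-x)$, its singularity is not a pole. We study it by keeping only the highest power of the logarithm at each order, as is done for Dyson-Schwinger equations (see e.g. \cite{CY}). Recall that a sequence is {\em P-recursive} if it satisfies a nontrivial linear recurrence with polynomial coefficients. This holds exactly when its exponential generating function satisfies a nontrivial linear differential equation with polynomial coefficients \cite{Stanley}.

\begin{theorem}
\label{dfinite_thm}
The sequence $|s(S_n)|$ is not P-recursive.
\end{theorem}

Write $\varepsilon=\rho-x$ and $\ell=\log(1/\varepsilon)$. Say that a function $h$ on $(0,\rho)$ has an {\em expansion of order $N$} if
\begin{align*}
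h=\sum_{j=0}^N\varepsilon^jQ_j(\ell)+O\big((\varepsilon\ell)^{N+1}\big)\qquad(x\uparrow\rho)
\end{align*}
for polynomials $Q_j$ of degree at most $j$. These polynomials are unique. If $h$ has expansions of all orders, its {\em leading part} is the series $\sum_jz^j[\ell^j]Q_j$. Expansions and leading parts are compatible with sums, products, and logarithms of functions tending to $1$.

\begin{lemma}
\label{log_lem}
The function $u=g/(c\varepsilon)$ has expansions of all orders, and its leading part is
\begin{align*}
U(z)=\sum_{j\geqslant0}\frac{z^j}{j!\,(j+1)!}.
\end{align*}
\end{lemma}
\begin{proof}
Since $K_1'$ is bounded on $(0,\rho)$ and $gv=O(\varepsilon\ell)$, we have $g'=-c+O(\varepsilon\ell)$. So $u=1+O(\varepsilon\ell)$. Suppose that $u$ has an expansion of order $N$. Then so does
\begin{align}
\label{w_eq}
v-\ell=\rho-\varepsilon-\log c-\log u.
\end{align}
Let $I_\rho$ denote integration in $x$ from $\rho$. Integrating the first identity in (\ref{system_eq}) a total of $N+3$ times from $\rho$, and using that $K_{N+3}$ is bounded, we find that
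\begin{align}
\label{local_eq}
u=\frac1{c\varepsilon}\sum_{k=1}^{N+2}K_k(\rho)\frac{(-\varepsilon)^k}{k!}-\sum_{k=1}^{N+3}\frac{I_\rho^k(\varepsilon uv^k)}{\varepsilon\,k!}+O(\varepsilon^{N+2}).
\end{align}
The first term is a polynomial in $\varepsilon$ with constant term $1$. For the second, note that $I_\rho(\varepsilon^i\ell^m)$ is $\varepsilon^{i+1}$ times a polynomial in $\ell$ with leading term $-\ell^m/(i+1)$. It follows that the $k$th summand has an expansion of order $N+k$. So $u$ has an expansion of order $N+1$, and by induction of all orders.

Let $\sum_ju_jz^j$ be the leading part of $u$. Comparing coefficients of $(\varepsilon\ell)^m$ in (\ref{local_eq}) gives $u_0=1$ and
\begin{align*}
\sum_{k=0}^m\frac{(-1)^k}{k!}\,(m-k+1)!\,u_{m-k}=0\qquad(m\geqslant1).
\end{align*}
Hence $\sum_j(j+1)!\,u_jz^j=e^z$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dfinite_thm}]
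By (\ref{w_eq}), the leading part of $v-\ell$ is $-\log U(z)$ plus a constant. This is not a polynomial, since $1+z/2\leqslant U(z)\leqslant e^{2\sqrt z}$ for $z>0$. So the full expansion $\hat v\in\mathbb{C}[\ell][[\varepsilon]]$ of $v$ contains arbitrarily high powers of $\ell$.

Suppose that $|s(S_n)|$ is P-recursive. Then $f$, and hence $v$, satisfies a linear differential equation with polynomial coefficients. We may write it as $\sum_{i=0}^r(q_iv)^{(i)}=0$ with $q_r\neq0$. Thus $\sum_iI_\rho^{r-i}(q_iv)$ is a polynomial of degree less than $r$. Expansions can be multiplied by polynomials and integrated term by term, so $\hat v$ satisfies the same identity. It therefore satisfies the same differential equation, in the field $\mathbb{C}(\ell)((\varepsilon))$ with derivation $d/dx=-\partial_\varepsilon+\varepsilon^{-1}\partial_\ell$.

This field has constants $\mathbb{C}$, so the solutions in it form a space of dimension at most $r$. That space is preserved by $\partial_\ell$, which commutes with $d/dx$. Hence $q(\partial_\ell)\,\partial_\ell^{\,d}\hat v=0$ for some $d\geqslant0$ and some polynomial $q$ with $q(0)\neq0$. But $q(\partial_\ell)$ is injective on $\mathbb{C}[\ell]$, so $\partial_\ell^{\,d}\hat v=0$, a contradiction.
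\end{proof}

The leading logarithms bring us back to chord diagrams. Up to signs and factorials, the coefficients of $\log U$ form Lassalle's sequence. Josuat-Verg\`es \cite{JV} expressed this sequence as a weighted count of connected chord diagrams, and Defant, Engen, and Miller \cite{DEM} showed that it counts the permutations with exactly one preimage under $s$. We have no combinatorial explanation for its appearance at the singularity of $f$.

The proof of Lemma~\ref{linear_lem} depends on the factorization of the integrand in (\ref{tree_eq}), which is special to $t=1$. For larger $t$, the proof of Theorem~\ref{growth_thm} shows that $p_n\rho_t^n$ is at most polynomial in $n$, but it does not decide the following.

\begin{question}
For which $t\geqslant2$ does $|s^t(S_n)|\,\rho_t^n/n!$ converge to a positive limit?
\end{question}

\end{document}
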